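\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Circumscribing Polygons for Nearly Linear Subsets\\ of Disjoint Line Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple polygon \textbf{circumscribes} a set of disjoint line segments if its vertices are exactly the endpoints of the segments and each segment is one of its edges or internal diagonals.

We prove that among any $n$ disjoint segments in general position in the plane, some $\Omega(n/\log^6 n)$ can be circumscribed. The previous bound, due to Akitaya, Korman, Korten, Rudoy, Souvaine, and T\'oth, was $\Omega(\sqrt n)$. Our bound is optimal up to the polylogarithmic factor.
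\end{abstract}

\section{Introduction}
\label{sec:intro}

Every finite noncollinear point set in the plane is the vertex set of a simple polygon. The picture changes when the points are the endpoints of a set $S$ of disjoint segments, and the polygon has to respect these segments. A \textbf{circumscribing polygon} for $S$ is a simple polygon on the endpoints of $S$ in which each segment of $S$ is an edge or an internal diagonal. Throughout the paper, segments are in \textbf{general position}, meaning that no three endpoints are collinear.

Mirzaian~\cite{Mir92} constructed such a polygon when every segment touches the boundary of the convex hull, and O'Rourke and Rippel~\cite{OR94} did so when the line of each segment misses all other segments. In general there is none: Urabe and Watanabe~\cite{UW92} found an example with 16 segments, and Gr\"unbaum~\cite{Gru94} found one with six. It is therefore natural to ask for the largest number $f(n)$ of segments that can always be chosen from $n$ disjoint segments and circumscribed. The segments that are not chosen are ignored. Pach and Rivera-Campo~\cite{PR98} showed that $f(n)=\Omega(n^{1/3})$. Akitaya et al.~\cite{AKK22} raised this to $\Omega(\sqrt n)$, which to our knowledge is the best bound so far, and asked whether $f(n)$ is linear.

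\smallskip\noindent\textbf{Our Results:}
\begin{itemize}
\item We show that $f(n)=\Omega(n/\log^6 n)$ (Theorem~\ref{thm:main} in Section~\ref{sec:main}). In particular, $f(n)=n^{1-o(1)}$.
\item The main step concerns $n$ segments crossed by one line. We circumscribe $\Omega(n/\log^5 n)$ of them by a polygon that also has a prescribed additional edge (Proposition~\ref{pro:stabbed}).
\end{itemize}
Section~\ref{sec:con} lists the questions that remain.

\smallskip\noindent\textbf{Further Related Previous Work.}
If external diagonals are permitted, all $n$ segments can be used, by a theorem of Hoffmann and T\'oth~\cite{HT03}. If instead the chosen segments must be edges of a noncrossing path, then Pach and Pinchasi~\cite{PP05} showed that $\Omega(n^{1/3})$ segments can always be used, and sometimes only $O(\sqrt n)$. Akitaya et al.~\cite{AKK22} proved the same upper bound for subsets with \textit{escape routes}, a sufficient condition for being circumscribable, and read it as a hint that their bound on $f(n)$ might be tight. Theorem~\ref{thm:main} shows that it is not. They also proved that recognizing circumscribable sets is NP-complete. Even axis-parallel segments need not be circumscribable~\cite{JJJ21}.

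The bounds in~\cite{AKK22,PR98} rest on the Erd\H{o}s--Szekeres theorem, which costs a square root. We do not use it. We do borrow the technique of~\cite{Mir92,HT03}, also used in~\cite{AKK22}, for reaching the second endpoint of a segment along a convex arc and then removing repeated vertices. Lemma~\ref{lem:pocket} is an adaptation of it, and we prove it in full.

\section{Nearly Linear Subsets with Circumscribing Polygons}
\label{sec:main}

\begin{theorem}\label{thm:main}
Among any $n\geq 2$ disjoint line segments in general position in the plane, there are $\Omega(n/\log^6 n)$ that have a circumscribing polygon.
\end{theorem}

Logarithms are binary, and polygons are closed regions. A line \textbf{crosses} a segment if it strictly separates its endpoints. An \textbf{anchored polygon} for $S$ with \textbf{gate} $pq$ is a circumscribing polygon for $S'\cup\{pq\}$, for some $S'\subseteq S$, in which $pq$ is an edge. Its \textbf{size} is $|S'|$. If two simple polygons intersect exactly in a common edge, their union is a simple polygon on the union of their vertex sets; we say that we \textbf{glue} them.

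\begin{proposition}\label{pro:stabbed}
There is a constant $0<c_0\leq 1$ with the following property. Let $Q$ be a set of $n\geq 1$ disjoint segments in an open halfplane bounded by a line $pq$, with $Q\cup\{pq\}$ in general position. Suppose that a line $\ell$ crosses every segment of $Q$ and misses the relative interior of the segment $pq$. Then $Q$ has an anchored polygon with gate $pq$ of size at least $c_0n/\log^5(2n)$.
\end{proposition}

The proof is organized as follows.
\begin{itemize}
\item Section~\ref{ssec:runs} introduces \textit{runs}, which are sets whose left endpoints can be joined in their order along $\ell$. A set that is far from being a union of a few runs has many \textit{peaks}.
\item In Section~\ref{ssec:select} we find either one long run, or many well-separated sets that each contain a long run of peaks.
\item In Section~\ref{ssec:ops} we attach a run of peaks to a gate so that two new gates appear, one below the run and one above it.
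\item In Section~\ref{ssec:algo} we use the new gates to glue all the sets together in a binary tree, which proves Proposition~\ref{pro:stabbed}. A second recursion then proves Theorem~\ref{thm:main}.
\end{itemize}

\subsection{Runs and Peaks}
\label{ssec:runs}

We first normalize the input of Proposition~\ref{pro:stabbed}. Move $\ell$ slightly so that it misses $p$ and $q$ too. Take linearly independent affine functions $\varphi,\psi,\chi$ such that $\varphi$ is zero on $pq$ and positive on $Q$, while $\psi$ is zero on $\ell$ and negative on $pq$. For large $M$, the projective map $(\psi,\chi)/(M\varphi-\psi)$ has a positive denominator on the convex hull of the input, so it preserves anchored polygons. After applying it, $\ell$ is the $y$-axis, $pq$ lies on $x=-1$, and $Q$ lies in $x>-1$. We take $p$ to be below $q$. By a perturbation that preserves the orientation of all triples, the endpoints of $Q$ have distinct $x$-coordinates.

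For $s\in Q$, let $a_s$ and $b_s$ be its left and right endpoints. Its \textbf{left half} is its part in $x\leq 0$. We write $s\prec t$, and call $s$ \textbf{lower} than $t$, if $s$ meets $\ell$ below $t$. Then $s$ is below $t$ over their whole common $x$-range. We say that $s$ \textbf{starts before} $t$ if $x(a_s)<x(a_t)$, and \textbf{ends before} $t$ if $x(b_s)<x(b_t)$.

The segment $s$ \textbf{leans on} $t$ if its extension beyond $a_s$ hits $t$. For $s\prec t$ this means that $a_t$ is below the line of $s$. If $s$ leans on $t$, then $t$ starts before $s$, and the higher of the two has the larger slope. It follows that leaning on a higher segment is a transitive relation, and so is leaning on a lower one.

\paragraph{Chains.}
A sequence $t_0\prec\dots\prec t_k$, with $t_h=a_hb_h$, is a \textbf{chain} if each segment $a_ha_{h+1}$ meets no member other than $t_h$ and $t_{h+1}$. The \textbf{gap} $Z_h$ is the simple quadrilateral bounded by $a_ha_{h+1}$, the left halves of $t_h$ and $t_{h+1}$, and $\ell$. No other member meets $Z_h$. Since a straight segment can pass through the side $a_ha_{h+1}$ only once, we have:
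\begin{enumerate}[label={\rm (G)}]
\item\label{G} If a segment in $x\leq 0$ meets the interior of $Z_h$, and its relative interior avoids the members of the chain, then one of its endpoints lies in $Z_h\setminus a_ha_{h+1}$.
\end{enumerate}
In particular the gaps have disjoint interiors, and for $k\geq1$ their union $Z$ is a simple polygon.

A set $R\subseteq Q$ is a \textbf{run} if every subset of $R$ is a chain, and either no member of $R$ leans on a higher member, or no member leans on a lower member. Subsets of runs are runs.

\paragraph{Partners.}
Fix a nonempty set $C\subseteq Q$. Let $I(C)$ be the smallest interval containing $x(a_s)$ for all $s\in C$. Let $\Omega^-(C)$, respectively $\Omega^+(C)$, be the convex set of points with $\max I(C)<x\leq 0$ that are strictly below, respectively strictly above, all members of $C$.

Let $s,t\in C$, where $t$ starts before $s$. We call $s$ a \textbf{lower partner} of $t$ if $s\prec t$ and $\Omega^-(C)$ is strictly below the line $a_ta_s$. We call $s$ an \textbf{upper partner} of $t$ if $t\prec s$ and $\Omega^+(C)$ is strictly above that line. These notions depend on $C$. If $s$ leans on a higher segment $t$, then the line $a_ta_s$ runs above $s$ to the right of $a_s$, so $s$ is a lower partner of $t$. Symmetrically, a segment that leans on a lower one is its upper partner.

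\begin{lemma}\label{lem:run}
If $X\subseteq C$ and no member of $X$ has a lower partner in $X$, then $X$ is a run. The same holds for upper partners.
\end{lemma}
\begin{proof}
The condition on leaning follows from the remark above. Suppose that $u\prec s\prec t$ are in $X$ and $u$ meets $a_sa_t$. Then $t$ starts before $s$, since otherwise $a_sa_t$ runs above $s$. So $u$ passes below $a_s$ and crosses $a_sa_t$ to the left of $a_s$. This has two consequences. First, $a_t$ is below the line of $u$, so $u$ leans on $t$ and is its lower partner. Second, $a_u$ is above the line $a_ta_s$. Hence, to the right of $a_s$, the line $a_ua_s$ runs below the line $a_ta_s$, which runs below $t$. So $s$ is an upper partner of $u$. The case $s\prec t\prec u$ is symmetric. Thus a subset that is not a chain contains partners of both kinds.
\end{proof}

A segment $s\in X\subseteq C$ is a \textbf{peak} of $X$ if it has a lower partner in $X$ that itself has a lower partner in $X$, and an upper partner in $X$ that itself has an upper partner in $X$.

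\begin{lemma}\label{lem:four}
The members of $X$ that are not peaks of $X$ can be covered by four runs.
\end{lemma}
\begin{proof}
Let $X_0$ consist of the members with no lower partner in $X$. Let $X_1$ consist of the remaining members whose lower partners in $X$ all belong to $X_0$. Both are runs by Lemma~\ref{lem:run}. Together with the two analogous sets for upper partners, they cover all non-peaks.
\end{proof}

For a real $\kappa>0$, we call $C$ \textbf{$\kappa$-robust} if every partition of $C$ into three (possibly empty) parts has a part $X$ that contains a run of at least $\kappa$ peaks of $X$. The three parts will record the position of a gate that is not yet known when $C$ is selected.

\subsection{Selecting the Segments}
\label{ssec:select}

The \textbf{territory} $U(C)$ is the union of all vertical segments in $x\geq 0$, possibly of length zero, each of whose ends lies on a member of $C$ or in $\conv\{b_s:s\in C\}$. A sequence of closed intervals is \textbf{ranked} if every nonempty contiguous subsequence has a \textbf{leader}, that is, an interval lying strictly to the left of all its other intervals. (For points, this is the familiar notion of a vertex ranking of a path.) A sequence $\F=(C_1,C_2,\ldots)$ of subsets of $Q$ is \textbf{admissible} if
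\begin{enumerate}[label={\rm (A\arabic*)}]\itemsep 0pt
\item\label{A1} all members of $C_i$ are lower than all members of $C_{i+1}$;
\item\label{A2} the territories $U(C_i)$ are pairwise disjoint;
\item\label{A3} the sequence of intervals $I(C_i)$ is ranked.
\end{enumerate}
The next two lemmas provide \ref{A2} and \ref{A3}, respectively.

\begin{lemma}\label{lem:right}
Let $Q$ be partitioned into $N$ \textbf{windows}, each consecutive under $\prec$. One can $3$-color the windows and partition each window into \textbf{right cells}, according to intervals of $x(b_s)$, so that there are at most $3N$ right cells in total, and subsets of right cells from different windows of the same color have disjoint territories.
\end{lemma}
\begin{proof}
For a window $W$, let $s_W$ be the member that ends last, say at abscissa $x_W$. Call $W$ \textit{present} at $x$ if $0\leq x\leq x_W$. Two windows are \textit{adjacent} if they are consecutive among the windows present at some $x$. A window $W$ is adjacent to at most two windows $W'$ with $x_{W'}>x_W$, namely the nearest such window on each side. So there are at most $2N$ adjacent pairs, and greedy coloring in order of decreasing $x_W$ gives a proper $3$-coloring.

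Cut $(0,x_W]$ into intervals of the form $(\eta,\eta']$ at the values $x_{W'}<x_W$ of the windows adjacent to $W$. These intervals define the right cells of $W$. Their total number is at most $3N$.

Let $C$ be a subset of the right cell of $W$ with interval $J$. Let $W'$ be the next window above $W$ that is present at a given $x$. We claim that, at this abscissa, $U(C)$ is strictly below $s_{W'}$. This is clear for the members of $C$. The hull of their right endpoints matters only if $x\in J$. In that case $s_{W'}$ spans $J$ by the choice of the cuts, so the whole hull is below $s_{W'}$. The same argument applies to the next present window below $W$. Between two present windows of the same color there is a third present window, and so the two territories are separated at every $x$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $L\geq 1$ be an integer. Suppose that a sequence of $N$ closed intervals is divided into $g\leq 2^L$ contiguous groups, and the intervals within each group are pairwise disjoint. Then it has a ranked subsequence of length at least $N/4-8L^2(g-1)$.
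\end{lemma}
\begin{proof}
We apply the following procedure to the whole sequence. Its input is a subsequence $A$, and $\mu$ denotes the number of groups that meet $A$.
\begin{enumerate}
\item If $\mu\leq 2$, select all intervals of $A$ in a group that contains at least half of $A$.
\item If $\mu\geq 3$ and $|A|\leq 4L\mu$, select one interval of $A$ from a median one of these $\mu$ groups.
\item Otherwise, let $A_1$ consist of the $2L\mu$ intervals of $A$ with the smallest right ends, and let $\xi$ be the largest of these ends. Discard the at most $\mu$ intervals of $A\setminus A_1$ that contain $\xi$. The rest, $A_2$, lie strictly to the right of $\xi$. Recurse on $A_1$. The positions of the intervals selected from $A_1$ split $A_2$ into subsequences; recurse on each.
\end{enumerate}
The output is ranked, by induction. Indeed, in Case~3 a contiguous part of the output either meets $A_1$, and then has a leader there, or comes from a single part of $A_2$.

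If Case~3 applies again to a subset of $A_1$, that subset meets fewer than $\mu/2$ groups. So each interval belongs to at most $L$ sets of the form $A_1$. Each application of Case~3 discards at most $|A_1|/(2L)$ intervals, for a total of at most $N/2$.

For Case~2 we use the usual charging to the smaller half. The intervals selected so far cut the sequence into stretches, and the input of each call lies in one stretch. Case~2 splits that stretch into two, each containing at least $\lfloor(\mu-1)/2\rfloor\geq\mu/4$ of the $g-1$ boundaries between groups. Charge $16L$ to each boundary in the part with fewer boundaries, breaking ties arbitrarily; this pays for $|A|$. No boundary is charged more than $L$ times, so the inputs to Case~2 have total size at most $16L^2(g-1)$.

At least $N/2-16L^2(g-1)$ intervals therefore reach Case~1, and at least half of them are selected.
\end{proof}

\begin{lemma}\label{lem:select}
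Let $n=2^L$ with $L\geq 1$. Either $Q$ contains a run of size at least $n/24$, or there are $\kappa>0$ and an admissible sequence $\F$ of $\kappa$-robust sets with $\kappa|\F|=\Omega(n/L^5)$.
\end{lemma}
\begin{proof}
Put $D=1536L^3$. For each \textbf{level} $h=0,\ldots,L$ we partition $Q$ as follows, writing $m=2^h$. Divide $Q$ into windows of $m$ consecutive segments, and apply Lemma~\ref{lem:right}. Group the windows into \textbf{blocks} of $D$ consecutive windows; the last block may have fewer. Sort each block by $x(a_s)$ and cut it into at most $D$ \textbf{left cells} of $m$ segments each. A \textbf{class} is a nonempty intersection of a left cell and a right cell. The classes of level~$0$ are singletons, and $Q$ is the only class of level~$L$.

\smallskip\noindent\textit{Removing peaks level by level.}
We define sets $Q=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_L$. For each class $C$ of level $h\geq1$, partition $C\cap Y_{h-1}$ into three parts so that the total number of peaks of the parts is as small as possible, partners being taken with respect to $C$. Let $w(C)$ be this minimum. Obtain $Y_h$ from $Y_{h-1}$ by removing these peaks in every class. By Lemma~\ref{lem:four}, $Y_h$ meets each class of level $h$ in a union of at most $12$ runs.

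If $|Y_L|\geq n/2$, we obtain a run of size at least $n/24$. Otherwise, the classes of some level $h\geq 1$ satisfy $\sum_C w(C)\geq n/(2L)$. Fix this level.

\smallskip\noindent\textit{Finding robust classes.}
Let $r(C)$ be the number of classes of level $h-1$ that meet $C$. Then $C\cap Y_{h-1}$ is a union of at most $12r(C)$ runs. Any partition of $C$ into three parts has at least $w(C)$ peaks in $C\cap Y_{h-1}$. So one of the parts contains a run of at least $w(C)/(36r(C))$ of its peaks.

Let $\nu(W)$ denote the number of right cells of a window $W$. Consider a window $W'$ of level $h-1$ inside a window $W$ of level $h$. The left cells of the two levels together cut $W'$ into at most $2D$ pieces, and the right cells cut it into at most $\nu(W)+\nu(W')$ pieces. Summing over $W'$ gives
\[
\sum_C r(C)\leq 2D\left(2\cdot\frac{3n}{m}+\frac{6n}{m}\right)=\frac{24Dn}{m}.
\]
Put $\tau=m/(96DL)$, and call $C$ \textit{heavy} if $w(C)\geq\tau r(C)$. Heavy classes are $\kappa$-robust for $\kappa=\tau/36$. The other classes contribute at most $n/(4L)$ to $\sum_C w(C)$. Since $w(C)\leq|C|$, the heavy classes contain at least $n/(4L)$ segments. For one of the three colors, the heavy classes in windows of that color contain at least $n/(12L)$ segments.

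\smallskip\noindent\textit{Making the sequence admissible.}
Among these classes choose a maximal family, say of $N$ classes, in which no two share a window or a left cell. Each heavy class of our color lies in the window or in the left cell of a chosen class. Hence $2mN\geq n/(12L)$. Ordered along $\ell$, the chosen classes satisfy \ref{A1} and \ref{A2}, and within a block their intervals $I(C)$ are disjoint. The number $g$ of blocks satisfies $g-1\leq n/(Dm)$. Lemma~\ref{lem:rank} now gives an admissible sequence $\F$ with
\[
|\F|\geq\frac{n}{96Lm}-\frac{8L^2n}{Dm}=\frac{n}{192Lm}.
\]
Thus $\kappa|\F|=\Omega(n/(DL^2))=\Omega(n/L^5)$.
\end{proof}

\subsection{Elementary Constructions}
\label{ssec:ops}

\paragraph{Circumscribing a Chain.}
Let $t_0\prec\dots\prec t_k$ be a chain with $k\geq1$, and ignore all other segments. A member is a \textbf{lower record} if all lower members end before it, and an \textbf{upper record} if all higher members do. Follow $t_0$ from $\ell$ to $b_0$, and continue through the right endpoints of the lower records from left to right. Do the same with $t_k$ and the upper records. These two $x$-monotone paths end at the rightmost endpoint of the chain. The first runs on or below all members, and the second runs on or above them. The region between them, together with $Z$, is a simple polygon $E$, the \textbf{envelope}. It contains the chain, and its part in $x\geq0$ lies in the territory of the chain.

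A gap adjacent to $t_h$ is \textbf{open} for $t_h$ if its angle at $a_h$ is convex. Equivalently, $t_h$ does not lean on the other member that bounds the gap.

\begin{lemma}\label{lem:pocket}
Suppose that each $t_h$ with $0<h<k$ is assigned a gap that is open for it, and at most one gap is assigned twice. Then the chain has a circumscribing polygon $P\subseteq E$ whose edges include $t_0$, $t_k$, and $a_ha_{h+1}$ for every unassigned gap $Z_h$.
\end{lemma}
\begin{proof}
Start with $P=E$, and process $t_1,\ldots,t_{k-1}$ in order of decreasing $x(b_h)$, with one exception: if two members share a gap, the one that ends first is postponed to the very end. A member whose right endpoint is already a vertex is skipped. In particular, records are skipped.

To process $t=ab$, let $ac$ be the edge of $P$ at $a$ on the side of the assigned gap. There are two possibilities. Either $ac$ is still the side of the gap, and we put $t^*=t$. Or $t$ is the postponed member and that side was replaced when the other user of the gap was processed, and we let $t^*$ be that other member. In the second case, the construction below shows that $c$ is not to the right of $b_{t^*}$, and that $\angle bac$ is part of the angle of the gap at $a$. In both cases $\angle bac$ is convex, $t^*$ is not a record, and the triangle $abc$ has no point to the right of $b_{t^*}$.

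Take the convex hull of all endpoints in this triangle other than $a$. Let $\Gamma$ be its boundary arc from $b$ to $c$ that faces $a$; possibly $\Gamma=bc$. The \textit{pocket} with \textit{tip} $b$ is the polygon bounded by $ca$, $ab$, and $\Gamma$. It is star-shaped from $a$. No member or edge of $P$ crosses $ab$ or $ac$, so none meets the interior of the pocket, and the pocket lies in $P$.

We claim that each interior vertex $v$ of $\Gamma$ is the right endpoint of a non-record. The segment $av$ starts into the gap and crosses no member. By \ref{G}, it leaves the gap through $\ell$. Since $t^*$ is not a record, there are members $u\prec t^*\prec u'$ that end after $t^*$. The segment $av$ stays between $u$ and $u'$ and ends before both. This proves the claim.

Suppose first that $t$ is not postponed. The interior vertices of $\Gamma$ are to the left of $b$, so they are not earlier tips. The pocket has a reflex angle at each of them, so they are not convex vertices of $P$ either. All interior vertices of earlier arcs are convex. Hence no interior vertex of $\Gamma$ is a vertex of $P$. Replacing $ac$ by $ab$ followed by $\Gamma$ removes the pocket, and leaves a simple polygon that contains the chain. The interior vertices of $\Gamma$ become convex vertices, and their edges do not change before the postponed step.

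In the postponed step, the same reasoning applies, except that an interior vertex $v$ of $\Gamma$ may be an earlier tip. Its two neighbors in $P$ are then the left endpoint of its own segment and the next vertex of its own arc. The triangle spanned by $v$ and these neighbors lies in the earlier pocket. For every such $v$, add this triangle back to $P$. The triangles lie in different pockets, so $P$ stays simple and inside $E$. The edge $ac$ is unaffected, and $v$ ceases to be a vertex. Now remove the new pocket as before, which makes each such $v$ a vertex again.

At the end all endpoints are vertices, and the only edges of $E$ that were replaced are sides of assigned gaps.
\end{proof}

\paragraph{Attaching a Run to a Gate.}
A directed gate $pq$ \textbf{faces} a set of segments if $p$ and $q$ have smaller $x$-coordinates than all their left endpoints, and their left halves lie strictly to the right of the directed line $pq$. For each such segment $s$, the point $q$ is then above the line $pa_s$, and $p$ is below the line $qa_s$. Consequently, if $p$ is above the line of $s$, so is $q$. This leaves three \textbf{types}: $s$ is \textbf{high} if its line passes above $p$ and $q$, \textbf{low} if it passes below both, and \textbf{middle} if it passes above $p$ and below $q$.

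Reflecting in the $x$-axis and exchanging the names $p$ and $q$ preserves facing, and swaps high with low. So from a nonempty run of a single type we obtain, possibly after this reflection, a run $R$ of at least half the size such that one of the following holds:
\begin{enumerate}[label={\rm (T\arabic*)}]\itemsep 0pt
\item\label{T1} all members of $R$ are high;
\item\label{T2} all members of $R$ are middle, and the lowest one starts first.
\end{enumerate}
For \ref{T2}, split the run at the member that starts first, and keep that member and the larger side.

\begin{lemma}\label{lem:onerun}
A run of $m\geq1$ segments of $Q$ has an anchored polygon of size at least $m/6$ whose gate is the initial vertical gate $pq$.
\end{lemma}
\begin{proof}
Take the most frequent type, and pass to a run $t_0\prec\dots\prec t_k$ of size at least $m/6$ with \ref{T1} or \ref{T2}. Both $q$ and $a_0$ are above the line $pb_0$, so $B=(p,b_0,a_0,q)$ is a simple quadrilateral. If $k=0$, we are done. Otherwise, by the definition of a run, we may assign to every inner member the gap above it, or to every inner member the gap below it. Lemma~\ref{lem:pocket} gives a polygon $P\subseteq E$ with edge $t_0$.

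By \ref{T1} or \ref{T2}, $qa_0$ crosses no member, so by \ref{G} it meets $Z$ only in $a_0$. The part of $pb_0$ in $x\leq0$ is below the lines of all members, and misses $Z$ by \ref{G}. The rest of $pb_0$ runs below $t_0$, which is the lower boundary of $E$ there. Finally, $B$ does not contain $P$, as it has no point on $\ell$ above $t_0$. Thus $B\cap P=t_0$, and we glue.
\end{proof}

When the run consists of peaks, their partners give us two new gates.

\begin{lemma}\label{lem:gadget}
Let $pq$ face a $\kappa$-robust set $C$, and write $\Omega^\pm=\Omega^\pm(C)$. Then $C$ has an anchored polygon $P$ with gate $pq$ and size at least $\kappa/2$, with two further edges $e^-$ and $e^+$, such that
\begin{enumerate}[label={\rm (P\arabic*)}]\itemsep 0pt
\item\label{P1} the part of $P$ in $x\leq0$ lies in the convex hull of $pq$ and the left halves of $C$, and the part in $x\geq0$ lies in $U(C)$;
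\item\label{P2} the endpoints of $e^\pm$ are among $p$, $q$, and the left endpoints of $C$, and $\Omega^\pm$ lies strictly on one side of the line of $e^\pm$;
\item\label{P3} the sets $P$, $\conv(e^-\cup\Omega^-)\setminus e^-$, and $\conv(e^+\cup\Omega^+)\setminus e^+$ are pairwise disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Partition $C$ by type. Possibly after a reflection, one part $X$ contains a run $R$ of at least $\kappa/2$ peaks of $X$ with \ref{T1} or \ref{T2}. All segments used below belong to $X$, so all their lines pass above $p$.

\smallskip\noindent\textit{Step 1: Extending the run.}
If we add to a chain a lower partner $s$ of its lowest member $t$, we again have a chain. Indeed, $a_ta_s$ runs below $t$ and within its $x$-range, so it misses the other members. Also, no earlier side $a_ha_{h+1}$ has a point below $t$, since it would have to cross $t$ to reach its right end. So these sides miss $s$. Upper partners are added in the same way.

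In case \ref{T1}, write $R=\{t_2,\ldots,t_{k-1}\}$. Add two successive lower partners $t_1,t_0$ and two successive upper partners $t_k,t_{k+1}$. In case \ref{T2}, write $R=\{t_1,\ldots,t_k\}$, and add one lower partner $t_0$ and one upper partner $t_{k+1}$. In both cases define $i,j\in\{1,\ldots,k\}$ by
\[
i=\min\{h: t_h\text{ does not lean on }t_{h+1}\},\qquad
j=\max\{h: t_h\text{ does not lean on }t_{h-1}\},
\]
where $h$ ranges over $1,\ldots,k$. A segment cannot lean on one that starts after it. Hence $i\leq k-1$ and $j\geq2$ in case \ref{T1}, while $i=1$ and $j\geq 1$ in case \ref{T2}. Moreover $i\leq j$, since otherwise $t_j$ and $t_{j+1}$ would lean on each other.

We call the case \ref{T2} with $j=1$ \textit{exceptional}. Delete $t_0$ if $i>1$. Delete $t_{k+1}$ if $j<k$ or the case is exceptional. The remaining chain contains $R$ and has the following properties.
\begin{enumerate}[label={\rm (\alph*)}]\itemsep 0pt
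\item\label{wa} $t_{i-1}$ is a lower partner of $t_i$, and every member lower than $t_{i-1}$ leans on the next higher one.
\item\label{wb} Outside the exceptional case, $t_{j+1}$ is an upper partner of $t_j$, and every member higher than $t_{j+1}$ leans on the next lower one.
\item\label{wc} In the exceptional case, every member higher than $t_1$ leans on the next lower one.
\end{enumerate}

\smallskip\noindent\textit{Step 2: Circumscribing the chain.}
We find a circumscribing polygon $P_0$ for the chain whose parts in $x\leq0$ and $x\geq0$ lie in $Z$ and $U(C)$, respectively. It will have the edge $a_{i-1}a_i$ and, outside the exceptional case, the edge $a_ja_{j+1}$.

Suppose that $i<j$. Assign to each inner member $t_h$ the gap below it if $h<i$ or $h=j$, and the gap above it if $h>j$ or $h=i$. These gaps are open by the choice of $i$ and $j$. The members with $i<h<j$ belong to $R$, and none leans on a neighbor outside $R$, since such a neighbor is its partner. So they can all take the gap above, or all take the gap below. At most one gap is used twice, while $Z_{i-1}$ and $Z_j$ are unused. Apply Lemma~\ref{lem:pocket}.

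In the exceptional case, assign to each inner member the gap above it, and apply Lemma~\ref{lem:pocket}.

The remaining case is \ref{T1} with $i=j$. Here, of any two consecutive members, one leans on the other. So the slopes increase along the chain, and no rightward extension of a member hits another member. The proof of Lemma~\ref{lem:run} shows that a sequence without leaning is a chain. Hence the mirror image of our sequence in $\ell$ is a chain too. Let $P_0$ be the union of the gaps on both sides of $\ell$.

\smallskip\noindent\textit{Step 3: Attaching the gate.}
Let $B=(p,a_{i-1},a_i,q)$. The members lower than $t_{i-1}$ start after it. A higher member that starts before $t_{i-1}$ passes above $a_{i-1}$, and its line passes above $p$. It therefore lies above the segment $pa_{i-1}$. In particular $pa_{i-1}$ crosses no member. Both $a_i$ and $q$ are above the line $pa_{i-1}$, so $B$ is simple.

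The segment $qa_i$ crosses no member either. The lower members start after $t_i$. In case \ref{T2} so do the higher ones, and in case \ref{T1} their lines pass above $q$. By \ref{G}, the path $(a_i,q,p,a_{i-1})$ meets $Z$ only at its ends. Since $Z$ reaches $\ell$ and $B$ does not, $B\cap Z=a_{i-1}a_i$. Thus $P=P_0\cup B$ is an anchored polygon, and its part in $x\leq0$ lies in the simple polygon $H=Z\cup B$. This gives \ref{P1}.

\smallskip\noindent\textit{Step 4: The new gates.}
Put $e^-=pa_{i-1}$. Put $e^+=qa_1$ in the exceptional case, and $e^+=a_ja_{j+1}$ otherwise. Let $\gamma^-$ be the path that starts with $e^-$, visits the left endpoints of the remaining lower members in descending order, and follows the lowest member to $\ell$. Define $\gamma^+$ in the same way from $e^+$ and the higher members. By \ref{wa}--\ref{wc}, both are $x$-monotone paths on the boundary of $H$.

Every vertex of $H$ in the $x$-range of $\gamma^-$ is on or above $\gamma^-$. Over $e^-$ this was shown in Step~3, and further right $\gamma^-$ runs on or below $t_{i-1}$. It follows that no point of $H$ is vertically below $\gamma^-$: an edge with such a point would have to cross $\gamma^-$ to reach its right end. Similarly, no point of $H$ is vertically above $\gamma^+$. Here we use that $\gamma^+$ runs on or above $t_j$ from $a_j$ onward and, in the exceptional case, that $p$ is below the line $qa_1$.

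Let $z\in\Omega^-$. By \ref{wa}, $z$ is below the line $a_ia_{i-1}$. To the right of $a_{i-1}$, this line is below the line $pa_{i-1}$. So $z$ is below the line of $e^-$. For each member $t_h$ with $h<i-1$, both $a_{i-1}$ and $z$ are below the line of $t_h$, the former by transitivity of leaning. So $a_{i-1}z$ passes below $a_h$. Consequently the triangle $\conv(e^-\cup\{z\})$, apart from $e^-$, lies strictly below $\gamma^-$.

Now let $z\in\Omega^+$. Outside the exceptional case, $z$ is above the line of $e^+$ by \ref{wb}. In the exceptional case this holds because $q$ and $z$ are both above the line of $t_1$, and $x(q)<x(a_1)<x(z)$. Transitivity of leaning again shows that $\conv(e^+\cup\{z\})$, apart from $e^+$, lies strictly above $\gamma^+$.

This proves \ref{P2}, and shows that the last two sets in \ref{P3} avoid $P$. They also avoid each other, since a common point would place a point of $\gamma^+\subset H$ below $\gamma^-$.
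\end{proof}

\subsection{Assembling the Polygon}
\label{ssec:algo}

\paragraph{Segments Crossed by a Line.}
The leaders of an admissible sequence tell us in which order to attach its sets.

\begin{proof}[Proof of Proposition~\ref{pro:stabbed}]
Discard fewer than half of the segments so that $n$ is a power of two. If $n=1$, or if Lemma~\ref{lem:select} returns a long run, apply Lemma~\ref{lem:onerun}. Otherwise it suffices to prove the following claim, since the initial gate faces $Q$.

\textit{If a gate $pq$ faces all sets of a nonempty admissible sequence $\F$ of $\kappa$-robust sets, then their union has an anchored polygon with gate $pq$ and size at least $\kappa|\F|/2$. Its part in $x\leq0$ lies in the convex hull of $pq$ and the left halves, and its part in $x\geq0$ lies in the union of the territories.}

We use induction on $|\F|$. Let $C$ be the set whose interval is the leader, and let $P,e^-,e^+$ be given by Lemma~\ref{lem:gadget}. Let $\F^-$ and $\F^+$ be the parts of $\F$ before and after $C$; both are admissible. By \ref{A1} and \ref{A3}, the left halves of the segments in $\F^\pm$ lie in $\Omega^\pm(C)$. By \ref{P2}, the edge $e^\pm$, suitably directed, faces them.

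If $\F^\pm$ is nonempty, induction gives a polygon $P^\pm$ with gate $e^\pm$. In $x\geq0$, the polygons $P,P^-,P^+$ are disjoint by \ref{A2}. In $x\leq0$, \ref{P3} shows that $P^\pm$ meets the other two only in $e^\pm$. Gluing them yields the required polygon, and \ref{P1} gives the two containments.
\end{proof}

\paragraph{Arbitrary Segments.}
We try to halve the instance along a few lines. If one of these lines crosses many segments, Proposition~\ref{pro:stabbed} applies. Otherwise the split loses little.

\begin{lemma}\label{lem:general}
Let $n\geq2$, $0<\eps<1/3$, and $\delta=c_0\eps/\log^5(2n)$. Let $S$ be a set of $m$ disjoint segments, $1\leq m\leq n$, in an open halfplane bounded by a line $pq$, with $S\cup\{pq\}$ in general position. If $m<(3/2)^d$ for an integer $d$, then $S$ has an anchored polygon with gate $pq$ of size at least $\delta(1-3\eps)^dm$.
\end{lemma}
\begin{proof}
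We use induction on $d$; for $d\leq 0$ there is nothing to prove. Note that Proposition~\ref{pro:stabbed}, applied to at least $\eps m$ segments, gives size at least $\delta m$, which is enough.

\smallskip\noindent\textit{Step 1: A segment near the gate.}
For a point $z$ in the halfplane, put $\alpha(z)=\angle qpz$ and $\beta(z)=\angle pqz$. For a segment, let $\alpha$ and $\beta$ be the maxima over its endpoints. Some segments are among the $\lceil2m/3\rceil$ smallest for both $\alpha$ and $\beta$. Let $s$ be the one with least $\alpha$. Then fewer than $2m/3$ segments have a smaller $\alpha$, fewer than $2m/3$ have a smaller $\beta$, and none has both.

Let $v$ and $u$ be the endpoints of $s$ that attain $\alpha(s)$ and $\beta(s)$, respectively; possibly $u=v$. Let $f_1$ be an affine function that is zero on the line $pv$ and negative at $q$. Let $f_2$ be zero on the line $qu$ and negative at $p$. If one of these lines crosses at least $\eps m$ segments, apply Proposition~\ref{pro:stabbed} with gate $pq$. Otherwise set aside $s$ and the crossed segments. On each remaining segment, $f_1$ and $f_2$ have constant nonzero signs, and they are not both negative.

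\smallskip\noindent\textit{Step 2: A splitting line.}
Give each remaining segment a \textit{ratio}: $0$ if $f_1<0$ on it, $\infty$ if $f_2<0$ on it, and otherwise the value of $f_1/f_2$ at one of its points. No two segments are collinear, so the finite positive ratios can be chosen distinct. Fewer than $2m/3$ ratios are $0$, and fewer than $2m/3$ are $\infty$. Hence there is $\theta\in(0,\infty)$ with at most $2m/3$ ratios on either side of it. We may assume that the line $\lambda=\{f_1=\theta f_2\}$ contains no endpoint except possibly $v$.

Let $S_1$ and $S_2$ consist of the remaining segments in $f_1>\theta f_2$ and in $f_1<\theta f_2$, respectively, and let $S_0$ consist of those crossed by $\lambda$. Then $|S_1|,|S_2|\leq2m/3$. Moreover, $f_1>0$ on $S_0\cup S_1$, and $f_2>0$ on $S_0\cup S_2$.

\smallskip\noindent\textit{Step 3: Two gates.}
Write $s=vw$ and $B=(p,v,w,q)$. If $u\neq v$, then $w=u$, the quadrilateral $B$ is convex, and $f_1(w)<0=\theta f_2(w)$. If $u=v$, then $w$ is inside the triangle $pvq$. In that case we exchange the roles of $p$ and $q$ if necessary, so that again $f_1(w)<\theta f_2(w)$. Either way, $B$ is an anchored polygon of size one and lies in $\{f_1\leq0,\ f_2\leq0\}$.

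The convex hull of $pv$ and $S_0\cup S_1$ meets $B$ only in $pv$. Also, $\lambda$ misses the relative interior of $pv$. So if $|S_0|\geq\eps m$, we apply Proposition~\ref{pro:stabbed} to $S_0$ with gate $pv$, glue the result to $B$, and are done. Assume from now on that $|S_0|<\eps m$.

We claim that $S_2$ lies strictly on one side of the line $wq$, and that the convex hull of $wq$ and $S_2$ meets $B$ only in $wq$. For $u\neq v$, this follows from the sign of $f_2$. For $u=v$, the quadrilateral $B$ is the union of the triangles $pwq$ and $pvw$. The line $wq$ separates $S_2$ from $p$, since $\beta>\beta(v)>\beta(w)$ on $S_2$. The line $vw$ has equation $f_1=\theta'f_2$, where $\theta'=f_1(w)/f_2(w)>\theta$ because $f_2(w)<0$. So it separates $q$ and $S_2$ from $p$. The claim follows.

\smallskip\noindent\textit{Step 4: Recursion.}
Apply induction to $S_1$ with gate $pv$ and to $S_2$ with gate $wq$, omitting an empty set. The first polygon lies in $f_1\geq\theta f_2$ and the second in $f_1<\theta f_2$, so we can glue both to $B$. Since $|S_1|+|S_2|\geq(1-3\eps)m-1$ and $\delta\leq1$, the size of the result is at least
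\[
1+\delta(1-3\eps)^{d-1}\bigl((1-3\eps)m-1\bigr)\geq\delta(1-3\eps)^dm.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Of any two disjoint segments in general position, at least one has a supporting line that misses the other. So the line of some segment $pq$ misses at least $(n-1)/2$ others, and $m\geq(n-1)/4$ of them lie on one side of it. Apply Lemma~\ref{lem:general} to these segments with $d=\lfloor\log_{3/2}n\rfloor+1$ and $\eps=1/(6d)$. Then $(1-3\eps)^d\geq1/2$ and $\delta=\Omega(1/\log^6n)$. The resulting polygon circumscribes $pq$ together with $\Omega(n/\log^6n)$ other segments.
\end{proof}

\section{Conclusions}
\label{sec:con}

We have determined $f(n)$ up to a factor of $O(\log^6n)$. The following questions remain open.
\begin{enumerate}
\item Is $f(n)=\Omega(n)$, as asked in~\cite{AKK22}? Our proof keeps the classes of only one of the $\log n$ levels in Lemma~\ref{lem:select}. Can classes from many levels be placed in a single polygon?
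\item Does a linear bound hold at least for segments crossed by a common line? A linear bound in Proposition~\ref{pro:stabbed} would give $f(n)=\Omega(n/\log n)$, by the proof of Lemma~\ref{lem:general}.
\end{enumerate}

\end{document}
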